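\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A greedy proof of the sunflower bound for bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em $r$-sunflower} consists of $r$ distinct sets, any two of which have the same intersection. Fox, Pach, and Suk proved that one can be found among any $2^{10k(dr)^{2\log^* k}}$ sets of size $k$ that form a family of {\em Vapnik-Chervonenkis dimension} at most $d$. Ge, Wang, Xu, and Zhao recently obtained a bound exponential in $k$, using spread families and entropy.

We give a short counting proof that $(24r)^{dk}$ sets suffice, which implies the theorem of Fox, Pach, and Suk. It is the original induction of Erd\H os and Rado, with their greedy choice of disjoint sets replaced by a greedy choice of sets with small total overlap.
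\end{abstract}

\section{Introduction}

Distinct sets $S_1,\ldots,S_r$ are said to form an {\em $r$-sunflower} if the intersection $S_i\cap S_j$ is the same for all pairs $i\ne j$. We refer to sets of size $k$ as {\em $k$-sets}. All families in this note are finite, and so are their ground sets.

In 1960, Erd\H os and Rado \cite{ErRa} showed that a family of $k$-sets without an $r$-sunflower has at most $k!(r-1)^k$ members, and conjectured that it has at most $C(r)^k$. Following the work of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}, the bound was lowered to $(cr\log k)^k$ by Bell, Chueluecha, and Warnke \cite{BCW}. Here and below, $c$ stands for an absolute constant and logarithms are binary. A proof of the full conjecture was announced in November 2026 \cite{OAI}, as reported in \cite{KSY}. We have not examined that preprint and make no use of it.
\smallskip

Our subject is the case of bounded dimension. The {\em traces} of a family $\mathcal F$ on a set $U$ are the sets $S\cap U$ with $S\in\mathcal F$. If every subset of $U$ is a trace, then $\mathcal F$ {\em shatters} $U$. The largest size of a shattered set is the {\em VC-dimension} of $\mathcal F$ \cite{VC}. Write $f^d_r(k)$ for the smallest $m$ such that any $m$ distinct $k$-sets forming a family of VC-dimension at most $d$ include an $r$-sunflower. Write $\log^*k$ for the smallest positive integer $i$ such that $i$ applications of the logarithm take $k$ to a number at most $2$.\footnote{Allowing $i=0$ would affect only the case $k=2$ of Theorem~\ref{fps}, and would make it false: the bound would read $2^{20}$, whereas $r-1$ disjoint pairs show that $f^d_r(2)\ge r$.} The main result of \cite{FPS} is the following.

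\begin{theorem}[Fox, Pach, Suk]\label{fps}
For all integers $d,k,r\ge 2$, we have
\[f^d_r(k)\le 2^{10k(dr)^{2\log^* k}}.\]
\end{theorem}

This estimate has been improved three times. Balogh, Bernshteyn, Delcourt, Ferber, and Pham \cite{BBDFP} obtained $(cr(\log d+\log^*k))^k$. Ge, Wang, Xu, and Zhao \cite{GWXZ} were the first to reach a bound exponential in $k$, namely $(50dr)^k$, and Shangguan \cite{Shang} sharpened it to $(cr\log(d+1))^k$. The proofs in \cite{BBDFP,Shang} rely on the Park-Pham theorem on thresholds. The simplest earlier proof we know is the one in \cite{GWXZ}. It passes to a spread family, estimates the entropy of the traces of a random member, solves the resulting inequality in each dyadic class of inclusion probabilities to bound their sum of squares, and then finds disjoint sets by the Caro-Wei inequality.
\smallskip

The purpose of this note is to show that a direct count is enough. It involves no spread families, entropy, or probability, and the only series to be summed is $\sum_j 2^{-j}$.

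\begin{theorem}\label{main}
Let $d,k\ge 1$ and $r\ge 2$ be integers. A family of $k$-sets with VC-dimension at most $d$ and no $r$-sunflower has fewer than $(24r)^{dk}$ members. That is,
\[f^d_r(k)\le (24r)^{dk}.\]
\end{theorem}

Theorem~\ref{fps} follows at once, because $24r\le 2^{5r}$ and $\log^*k\ge1$ give
\[(24r)^{dk}\le 2^{5kdr}\le 2^{10k(dr)^{2\log^*k}}.\]

Recall how Erd\H os and Rado argue. They select pairwise disjoint members for as long as possible, and obtain a set of at most $(r-1)k$ points that meets every member. The factor $k$ in its size is the source of their $k!$. We instead select members for as long as each new one overlaps the earlier ones in fewer than $k$ points, counted with multiplicity. This produces sets $U_1,U_2,\ldots$, with $|U_j|$ bounded {\em independently of $k$}, such that every member has at least $j$ points in some $U_j$. Bounded VC-dimension then leaves only exponentially many (in $j$) traces on $U_j$, and the induction goes through.

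The idea of counting traces on a set of popular points and applying induction to the members with a large trace comes from \cite{FPS}. Sums of squared degrees and dyadic thresholds appear in \cite{GWXZ}. The ingredient that we have not seen in this context is the covering statement, Lemma~\ref{cover}, which holds without any assumption on the dimension. The quadratic potential in its proof is borrowed from the analysis of the perceptron algorithm \cite{No}. The general relation between small overlap and covers of small Euclidean norm is known from the theory of discrete modulus \cite{AP}.
\smallskip

Section~\ref{sec2} contains the complete proof of Theorem~\ref{main}. The dependence on $d$ is discussed in Section~\ref{sec3}, which is not needed for Theorems~\ref{fps} and~\ref{main}.

\section{Bounded VC-dimension--Proof of Theorem~\ref{main}}\label{sec2}

Like all the earlier proofs, ours uses the classical bound of \cite{Sa,Sh,VC}. We recall its standard proof to keep the note self-contained.

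\begin{lemma}[Sauer, Shelah, Perles]\label{ss}
A family of VC-dimension at most $d$ has at most $\sum_{i=0}^d\binom{n}{i}\le (n+1)^d$ traces on any $n$-set.
\end{lemma}

\begin{proof}
The family $\mathcal G$ of traces also has VC-dimension at most $d$. If $n=0$ or $d=0$, then $|\mathcal G|\le1$. Otherwise, fix one of the $n$ points, $x$. We have $|\mathcal G|=|\mathcal G'|+|\mathcal G''|$, where $\mathcal G'=\{G\setminus\{x\}:G\in\mathcal G\}$ and $\mathcal G''=\{G\in\mathcal G: x\notin G,\ G\cup\{x\}\in\mathcal G\}$. These families live on $n-1$ points and have VC-dimension at most $d$ and $d-1$, respectively, since $x$ can be added to any set shattered by $\mathcal G''$ to give a set shattered by $\mathcal G$. Induction on $n$ and Pascal's identity finish the proof.
\end{proof}

The next lemma takes the place of the transversal of Erd\H os and Rado.

\begin{lemma}\label{cover}
Let $k\ge1$, and let $\mathcal F$ be a family of $k$-sets with no $r$ pairwise disjoint members. Then there are sets $U_1,\ldots,U_k$ with $|U_j|<3r4^j$ such that every $S\in\mathcal F$ satisfies $|S\cap U_j|\ge j$ for some $j$.
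\end{lemma}

\begin{proof}
We select members of $\mathcal F$ one at a time. At any moment, let the {\em weight} $w(x)$ of a point $x$ be the number of selected sets containing it, and put $w(S)=\sum_{x\in S}w(x)$. As long as some $S\in\mathcal F$ has $w(S)<k$, select such a set.

The new set $S$ meets fewer than $k$ of the earlier ones, so we can give it one of $k$ colors that is not used on any set it meets. Sets of the same color are pairwise disjoint, so the process stops after at most $(r-1)k$ steps. Selecting $S$ increases $\sum_x w(x)^2$ by $2w(S)+k<3k$. Hence, the final weights satisfy
\begin{equation}\label{weights}
\sum_x w(x)^2<3rk^2\qquad\mbox{and}\qquad w(S)\ge k\ \mbox{ for all }S\in\mathcal F.
\end{equation}

Let $U_j=\{x: w(x)\ge k/2^j\}$. The first inequality in (\ref{weights}) gives $|U_j|<3r4^j$. If some $S\in\mathcal F$ had $|S\cap U_j|<j$ for every $j$, then its $j$th heaviest point would have weight less than $k/2^j$ for every $j$. Summing over $j$, we would get $w(S)<k$, contrary to (\ref{weights}).
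\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $C=(24r)^d$. We show by induction on $k$ that a family $\mathcal F$ of $k$-sets with VC-dimension at most $d$ and no $r$-sunflower has $|\mathcal F|\le C^k$, with strict inequality if $k\ge 1$. The case $k=0$ is trivial, so let $k\ge1$.

If $1\le |A|\le k$, then $\{S\setminus A: A\subseteq S\in\mathcal F\}$ is a family of $(k-|A|)$-sets, again with VC-dimension at most $d$ and no $r$-sunflower. By induction, $A$ lies in at most $C^{k-|A|}$ members of $\mathcal F$.

Since $r$ pairwise disjoint members would form a sunflower, Lemma~\ref{cover} applies to $\mathcal F$. By Lemma~\ref{ss}, the number of traces on $U_j$ is at most $(3r4^j)^d\le (12r)^{dj}\le (C/2)^j$. Every member of $\mathcal F$ has, for some $j$, a trace on $U_j$ of size at least $j$, and each such trace lies in at most $C^{k-j}$ members. Therefore,
\[|\mathcal F|\le\sum_{j=1}^k (C/2)^j\,C^{k-j}=C^k\sum_{j=1}^k2^{-j}<C^k.\qedhere\]
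\end{proof}

\section{Concluding Remarks}\label{sec3}

We chose the thresholds $k/2^j$ for their simplicity, and they make the base in Theorem~\ref{main} exponential in $d$. Changing only the thresholds, the same proof gives
\[f^d_r(k)\le (150dr)^k,\]
which is the bound of \cite{GWXZ} up to the constant.

To see this, take the weights in (\ref{weights}) and let $U_j=\{x:w(x)\ge a_jk\}$, where $a_j=1/(3\sqrt{jd})$ for $j\le d$ and $a_j=d/(3j^2)$ for $j>d$. As $\sum_j a_j\le \frac23+\frac13=1$, every member still has at least $j$ points in some $U_j$, and now $|U_j|\le n_j=3r/a_j^2$. Put $B=27edr$. For $j\le d$, the set $U_j$ has at most $(en_j/j)^j=B^j$ subsets of size $j$. For $j>d$, Lemma~\ref{ss} and the usual estimate for sums of binomial coefficients bound the number of traces on $U_j$ by
\[(en_j/d)^d=B^d(j/d)^{4d}\le B^de^{4(j-d)}\le B^j.\]
In both cases, every member with at least $j$ points in $U_j$ contains one of at most $B^j$ sets of size at least $j$. The induction therefore runs with $C=2B<150dr$.
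\smallskip

We do not know whether a count of this kind can reach the logarithmic dependence on $d$ obtained by Shangguan \cite{Shang}.

\end{document}
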